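\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\RV}{\mathsf{RV}}
\newcommand{\capa}{\mathsf{Cap}}
\newcommand{\bs}{{\beta_*}}
\newcommand{\Fb}{\overline F}
\newcommand{\nub}{\overline\nu}

\title{Subexponential Extreme Values in the Gumbel Domain\\ over the Whole Range of Long-Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the extremal limits of stationary infinitely divisible sequences driven by a null-recurrent Markov chain. The result covers every memory parameter $\beta\in(0,1)$ and every subexponential tail in the Gumbel domain of attraction with a regularly varying auxiliary function. In particular, it settles the critical values $\beta=m/(m+1)$ and the semi-exponential tails with $\beta\ge 1/2$. For each $\beta$ the limits form a one-parameter family, running from fractal clusters to independently scattered Gumbel extremes. We give a necessary and sufficient condition for convergence, and show that no limit theorem holds for all subexponential tails in the Gumbel domain.
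\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Extreme Values, Memory and the Weight of the Tail}

This paper concerns the largest values of a long range dependent stationary sequence $(X_t)$ whose marginal law is subexponential and belongs to the Gumbel maximum domain of attraction (MDA). The model goes back to \cite{RS96}. It superposes a Poisson collection of null-recurrent Markov chains. Each chain carries a jump, and $X_t$ adds up the jumps of the chains that are at the origin at time $t$.

The return times have tail index $\beta\in(0,1)$, the memory parameter. Let $m\ge1$ be the integer with
\begin{equation}\label{eq:m}
\frac{m-1}{m}<\beta\le\frac{m}{m+1}.
\end{equation}
Then $m$ independent chains meet on a macroscopic scale, while $m+1$ do not. We call $\beta=m/(m+1)$ \emph{critical}.

For regularly varying tails, the extremes were described in \cite{LS16} for $\beta<1/2$ and in \cite{SW19} for all $\beta$. In the Gumbel MDA it is convenient to order the tails by the index $\rho\in[0,1]$ of regular variation of the auxiliary function. Lognormal tails have $\rho=1$, the semi-exponential tail $\exp(-x^\gamma)$ has $\rho=1-\gamma$, and the nearly exponential tail $\exp(-x/\log x)$ has $\rho=0$.

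Chen and Samorodnitsky treated $\beta<1/2$, first for lognormal-like tails \cite{CS22} and then for semi-exponential tails \cite{CS21}. The latter paper leaves $\beta>1/2$ open and predicts non-Gumbel limits. The work closest to ours is that of Chen \cite{Che25}. It covers non-critical $\beta>1/2$ for ``moderately heavy'' tails, a subclass of $\rho=1$, and conjectures that extremes cluster differently at the critical values. These three papers also impose Doney's local condition on the return times.

We cover all $\beta$ and all $\rho$, without Doney's condition. The limit is a random sup-measure $\M_{\beta,\theta}$, where $\theta\in[0,1]$ is given by the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
&\rho=1&0<\rho<1&\rho=0\\ \hline
\beta\text{ non-critical}&0&\big(\frac1{1-\beta}-m\big)^{\rho/(1-\rho)}&1\\ \hline
\beta\text{ critical}&\text{any value, or no limit}&1&1
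\end{array}
\end{equation}
At $\theta=0$ we recover the limit of \cite{Che25}. For $0<\theta<1$ and $\beta>1/2$ the limits are new, and they are not Gumbel. At $\theta=1$ the limit is independently scattered. Thus, for lognormal tails and power-law return times, the fractal clusters are present on both sides of a critical value and vanish at the value itself. This confirms the conjecture of \cite{Che25} for these tails. For heavier tails, such as $x^{-\sqrt{\log\log x}}$, the clusters survive. An independently scattered limit at criticality was found earlier by Bai and Wang \cite{BW21}, in a different model built from multiple stable integrals.

The mechanism is as follows. The sample size factors as $n=w_n^m\vartheta_ng_n$, where $g_n$ is slowly varying and is bounded unless $\beta$ is critical. Let $V$ be the quantile function of the jumps. When $\theta<1$, an extreme value consists of $m$ jumps near $V(w_n)$, one near $V(\vartheta_n)$ and one near $V(g_n)$. The number $\theta$ is the ratio of the fluctuations of the second kind of jump to those of the first. When $\theta=1$, size can be moved between the jumps at no cost, and the very largest jumps no longer matter. In this regime the centering is defined by an equation, which we solve for the standard critical examples.

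\subsection{Organization}

Section \ref{sec:tails} describes the tails, and Section \ref{sec:rsm} constructs the limits. Section \ref{sec:mc} studies intersections of return times and their capacities. The main theorems are stated and proved in Section \ref{sec:main}.

\subsection{Notations and Symbols}
\begin{itemize}
\item With $m$ as in \eqref{eq:m}, put $p=m+1$, $\beta_k=(1-k(1-\beta))_+$ and $\bs=\beta_m$. Then $0<\bs\le\min(1-\beta,1/2)$, and $\bs=1-\beta$ exactly when $\beta$ is critical.
\item $B$ denotes a subinterval of $[0,1]$ and $|B|$ its length. For a finite set, $|T|$ is its cardinality. Times are integers, and $\max\emptyset=-\infty$.
\item $c$ and $C$ are positive constants that may change from line to line. The symbol $\asymp$ means that a ratio is bounded away from $0$ and $\infty$. ``Whp'' means with probability tending to one.
\item Standard facts on regular variation ($\RV$) are taken from \cite{BGT87}.
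\end{itemize}

\section{Subexponential Tails in the Gumbel Domain}\label{sec:tails}

\subsection{Definition and Examples}

\begin{assumption}[Tails]\label{as:tail}
The L\'evy measure $\nu$ has a subexponential right tail $\nub(x)=\nu(x,\infty)$, and
\begin{equation}\label{eq:vm}
\nub(x)\sim c\exp\Big(-\int_0^x\frac{du}{h(u)}\Big),
\end{equation}
where $h$ is positive and absolutely continuous on $[0,\infty)$ with $h'(x)\to0$. Moreover, $h\in\RV_\rho$ for some $\rho$.
\end{assumption}

Without its last sentence, the assumption describes all subexponential tails in the Gumbel MDA; see \cite[Chapter 1]{Res87}. We have $h(x)=o(x)$, and subexponentiality forces $h(x)\to\infty$. Hence $0\le\rho\le1$.

\begin{example}
The moderately heavy tails of \cite{Che25} have $\rho=1$. So does $x^{-\gamma\log\log x}$, which is not moderately heavy. The semi-exponential tails of \cite{CS21} have $0<\rho<1$. The tails $\exp(-x/(\log x)^\gamma)$, $\gamma>0$, have $\rho=0$.
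\end{example}

\subsection{Properties}

Fix $x_0\ge1$ with $\nub(x_0)<1$. Let $V(z)=(1/\nub)^\leftarrow(z)$ for $z>1/\nub(x_0)$, and $V(z)=0$ otherwise. We work on a logarithmic scale and put
\[
v(s)=V(e^s),\qquad a(s)=h(v(s)),\qquad q(x,y)=\frac1{y-x}\int_x^y\frac{du}{h(u)}.
\]
Note that $\int_0^\infty e^{-s}\one(v(s)>y)\,ds=\nub(y)$ for $y\ge x_0$. A function $f$ is \emph{asymptotically nondecreasing} if $f(x)\sim\sup_{y\le x}f(y)$.

\begin{lemma}\label{lem:tail}
\begin{itemize}
\item[(i)] As $s,s'\to\infty$,
\begin{equation}\label{eq:level}
s'-s=\int_{v(s)}^{v(s')}\frac{du}{h(u)}+o(1).
\end{equation}
Locally uniformly in $x$, $v(s+x)-v(s)=(x+o(1))a(s)$ and $a(s+x)\sim a(s)$.
\item[(ii)] $v(s)/(sa(s))\to1-\rho$. If $\rho<1$, then $v\in\RV_{1/(1-\rho)}$ and $a\in\RV_{\rho/(1-\rho)}$. If $\rho=1$, then $v$ is rapidly varying.
\item[(iii)] Let $\rho>0$. Then $h$ and $v(s)/s$ are asymptotically nondecreasing. For each $r>1$ there is $\kappa_1>1$ such that, for all large $x<z<y$ with $y\ge rx$,
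\begin{equation}\label{eq:convex}
q(x,z)\ge\kappa_1\,q(z,y).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Part (i).} Formula \eqref{eq:level} follows from $\nub(V(z))\sim1/z$. The rest is the $\Pi$-variation of $V$ \cite{Res87}.

\textbf{Part (ii).} By Karamata's theorem, $\psi(x)=\int_0^xdu/h(u)$ belongs to $\RV_{1-\rho}$ and $x/(h(x)\psi(x))\to1-\rho$. Now use $\psi(v(s))\sim s$.

\textbf{Part (iii).} Both $h(x)$ and $x/\psi(x)$ have the positive index $\rho$, which gives the first claim. Consequently $q(x,z)\ge(1-o(1))/h(z)$ and $q(z,y)\le(1+o(1))/h(z)$. One of the ratios $z/x$, $y/z$ is at least $\sqrt r$. On the half of the corresponding interval that is farther from $z$, the ratio $h/h(z)$ stays away from $1$. This improves one of the two bounds by a fixed factor.
\end{proof}

\section{Random Sup-Measures}\label{sec:rsm}

We use the space $\mathsf{SM}([0,1])$ of $[-\infty,\infty]$-valued sup-measures with the sup-vague topology \cite{OTV90}. For weak convergence in this space it suffices to prove joint convergence of the values on every finite family of disjoint intervals of positive length.

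\subsection{Stable Regenerative Sets and Local Times}

Let $R_j=(Q_j+R_j^0)\cap[0,1]$, $j\ge1$. Here $R_j^0$ is the closed range of a $\beta$-stable subordinator, $\PP(Q_j\le x)=x^{1-\beta}$ on $[0,1]$, and all these objects are independent.

For $J\subset\mathbb N$ with $|J|=m$, the set $R_J=\bigcap_{j\in J}R_j$ is the part in $[0,1]$ of a randomly shifted $\bs$-stable regenerative set \cite{SW19}. It is the support of its local time $\mathcal L_J$. Put $c_\beta=1/(\Gamma(\beta)\Gamma(2-\beta))$. By \cite[Theorem 2.2]{BOW20}, the local times can be normalized so that
\begin{equation}\label{eq:mom}
\EE\prod_{i=1}^r\mathcal L_{J_i}(B_i)=\int_{B_1\times\dots\times B_r}\prod_{j\ge1}\Psi(\{x_i:j\in J_i\})\,dx,
\end{equation}
where $\Psi(\{y_1<\dots<y_k\})=\prod_{i=2}^kc_\beta(y_i-y_{i-1})^{\beta-1}$ and empty products equal $1$. In particular $\EE\mathcal L_J(B)=|B|$. The moments are at most $C^rr!$, so they determine the joint law.

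\subsection{Limit Random Sup-Measures}

Given a finite measure $\mathcal L$ on $[0,1]$, take a Poisson process with intensity $e^{-x}dx\,\mathcal L(dt)$. The \emph{Gumbel sup-measure with control $\mathcal L$} assigns to $B$ the largest $x$ among its points $(x,t)$ with $t\in B$.

Let $\Gamma_j$ be the arrival times of an independent unit rate Poisson process. Put $U_j=-\log\Gamma_j$ and $U_J=\sum_{j\in J}U_j$.

\begin{definition}[Limit Random Sup-Measure]
Given $(R_j)$ and $(U_j)$, let $\mathcal Z_J$ be independent Gumbel sup-measures with controls $\mathcal L_J$. For $0\le\theta<1$ put
\[
\M_{\beta,\theta}(B)=\sup_{|J|=m}\big(U_J+\theta\mathcal Z_J(B)\big),\qquad\text{with }0\cdot(-\infty)=-\infty.
\]
Let $\M_{\beta,1}$ be the Gumbel sup-measure with Lebesgue control.
\end{definition}

Thus $\M_{\beta,0}(B)=\sup\{U_J:R_J\cap B\ne\emptyset\}$ is the limit in \cite{CS22,Che25}. For $m=1$ and $0<\theta<1$, the definition agrees with that of \cite{CS21} up to an additive constant.

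\begin{proposition}[Non-Gumbel Distributions]\label{prop:nongumbel}
For $\theta<1$, the variable $M=\M_{\beta,\theta}([0,1])$ is finite and $\PP(M>x)\asymp x^{m-1}e^{-x}$ as $x\to\infty$. Hence $M$ is not of Gumbel type if $\beta>1/2$.
\end{proposition}

\begin{proof}
With $\theta'=\max(\theta,1/2)$ we have $\PP(\theta\mathcal Z_J([0,1])>y)\le e^{-y_+/\theta'}$. Counting the sets $J$ on the event $\{U_1\le x\}$ gives
\[
\PP(M>x)\le e^{-x}+\int_{-\infty}^{mx}(mx-z)^{m-1}e^{-z-(x-z)_+/\theta'}dz\le Cx^{m-1}e^{-x}.
\]
For the lower bound take $J=\{1,\dots,m\}$. The event $\{\mathcal Z_J([0,1])>0\}$ has positive probability and is independent of $U_J$, while $\PP(\Gamma_1\cdots\Gamma_m<e^{-x})\ge cx^{m-1}e^{-x}$. Finally $M>-\infty$, because disjoint sets $J$ give independent $\mathcal Z_J$.
\end{proof}

\section{Dynamics of Null-Recurrent Markov Chains}\label{sec:mc}

\subsection{Construction}

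Take an irreducible, aperiodic, null-recurrent Markov chain on $\mathbb Z$. Let $\mu$ be its shift invariant law on $\mathbb Y=\mathbb Z^{\mathbb Z}$, normalized so that $A_t=\{y:y_t=0\}$ has measure one. Let $\varphi$ be the return time to $0$ of the chain started at $0$.

\begin{assumption}[Memory]\label{as:mc}
$\PP(\varphi>n)=n^{-\beta}L_\beta(n)$, where $0<\beta<1$ and $L_\beta$ is slowly varying.
\end{assumption}

Put $u(t)=\mu(A_0\cap A_t)$. Under the product measure $\mu^k$, we write $I$ for the set of common zeros of the $k$ paths. After each of its points, $I$ continues as a renewal set, possibly terminating, with renewal sequence $u(t)^k$. Let $\varphi_k\le\infty$ be the step of this renewal set, and put
\[
\Fb_k(n)=\PP(\varphi_k>n),\qquad G_k(n)=\sum_{t=0}^nu(t)^k,\qquad W_k(n)=\mu^k(I\cap[0,n]\ne\emptyset).
\]
A decomposition at the last point gives $W_k(n)=\sum_{t=0}^n\Fb_k(t)$. Hence the event that $t$ is the first nonnegative point of $I$ has measure $\Fb_k(t)$. The three basic sequences are
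\begin{equation}\label{eq:seq}
w_n=W_1(n)\sim\frac{n^{1-\beta}L_\beta(n)}{1-\beta},\qquad g_n=G_p(n),\qquad\vartheta_n=\frac n{w_n^mg_n}.
\end{equation}

\begin{lemma}\label{lem:renewal}
\begin{itemize}
\item[(i)] $G_k\in\RV_{\beta_k}$ for all $k$. Moreover, $G_k(n)\asymp n/w_n^k$ for $k\le m$, and $G_k$ is bounded for $k>p$.
\item[(ii)] $\Fb_k\in\RV_{-\beta_k}$ and $W_k(n)\asymp n\Fb_k(n)\asymp n/G_k(n)$. For $k\ge p$, both relations hold with $\sim$.
\item[(iii)] $\vartheta_n\in\RV_\bs$ and $\vartheta_n=o(w_n)$. Hence $W_k(n)=o(w_n^k)$ for $k\ge p$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Part (i).} If $\beta>1/2$, then $u(n)\sim c_\beta/w_n$ by \cite{GL62}, and the claims follow.

Let $\beta\le1/2$, so that $m=1$. The generating function of $u$ satisfies $1/\hat u(z)=(1-z)\sum_t\Fb_1(t)z^t$. The Tauberian theorem gives $G_1(n)\sim c_\beta n/(\beta w_n)$. As $\zeta\to0$ with $\operatorname{Re}\zeta>0$,
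\[
1/|\hat u(e^{-\zeta})|\sim\Gamma(1-\beta)\Fb_1(1/|\zeta|).
\]
Indeed, for large $R$ the terms with $t\le R/|\zeta|$ form a Riemann sum for the Gamma integral, and the others add up to $O(\Fb_1(R/|\zeta|)/|\zeta|)$ by Abel summation. By aperiodicity, $\hat u$ is bounded on the unit disc away from $1$. Now consider
\[
\sum_{t\ge0}u(t)^2e^{-2t/n}=\frac1{2\pi}\int_{-\pi}^\pi|\hat u(e^{-1/n+iy})|^2dy.
\]
This is bounded if $\beta<1/2$. If $\beta=1/2$, it is either bounded or asymptotic to the slowly varying function $\pi^{-2}\int_1^ndt/(tL_\beta(t)^2)$. So $G_2\in\RV_0$ by the Tauberian theorem. The Hausdorff--Young inequality with exponent $3/2$ gives $\sum u(t)^3<\infty$.

\textbf{Part (ii).} Apply the Tauberian and monotone density theorems to the identity $\sum_{t=0}^nu(t)^k\Fb_k(n-t)=1$.

\textbf{Part (iii).} By H\"older's inequality,
\[
n/w_n^p\asymp n^{1-p}\big(G_1(2n)-G_1(n)\big)^p\le g_{2n}-g_n=o(g_n).
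\]
This says that $\vartheta_n=o(w_n)$. Finally $W_k(n)\le W_p(n)w_n^{k-p}\sim\vartheta_nw_n^{k-1}$.
\end{proof}

The proof also shows that $g_n$ is bounded when $\beta$ is not critical.

\subsection{Intersections of Return Times}

Call a function $\Phi$ of finite subsets of $\mathbb Z$ \emph{admissible} if it is monotone, subadditive and shift invariant, with $\Phi(\emptyset)=0$. An example is the capacity $\capa(T)=\mu(\bigcup_{t\in T}A_t)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:energy}
\capa(T)\ge|T|^2\Big/\sum_{t,t'\in T}u(|t-t'|).
\end{equation}

\begin{lemma}\label{lem:adm}
Let $\Phi$ be admissible and $\overline\Phi=\int\Phi(I\cap[0,n])\,d\mu^k$.
\begin{itemize}
\item[(i)] $\int\Phi(I\cap[0,n])^2d\mu^k\le4\overline\Phi^2/W_k(n)$.
\item[(ii)] If $k\ge p$, then $\int\Phi(I\cap nB)\,d\mu^k=(|B|+o(1))\overline\Phi$, uniformly in $\Phi$.
\item[(iii)] If $|B|>0$, then $\mu^k(1\le|I\cap nB|\le j)\le Cjn/G_k(n)^2$ for all $j>0$.
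\end{itemize}
\end{lemma}

\begin{proof}
Let $I^0$ be the renewal set with step $\varphi_k$ started at $0$.

\textbf{Part (i).} Put $f=\EE\Phi(I^0\cap[0,n])$ and $\delta_t=\Phi(I\cap[0,t])-\Phi(I\cap[0,t))$. Then $\delta_t=0$ unless $t\in I$, and
\[
\Phi(I\cap[0,n])^2\le2\sum_{0\le t\le t'\le n}\delta_t\delta_{t'}\le2\sum_{t=0}^n\delta_t\,\Phi(I\cap[t,n]).
\]
By the renewal property, the integral of the right side is at most $2f\overline\Phi$. Restarting at the first point of $I\cap[0,n]$ gives $W_k(n)f\le\int\Phi(I\cap[0,2n])d\mu^k\le2\overline\Phi$.

\textbf{Part (ii).} Put $H(r)=\sum_{t=0}^r\Fb_k(t)\Fb_k(r-t)$. For $k\ge p$ we have $H(r)\sim r\Fb_k(r)^2$, so $H\in\RV_1$. A decomposition at the first and last points gives
\[
\int\Phi(I\cap[0,r])\,d\mu^k=\sum_{d=0}^r\EE\big[\Phi(I^0\cap[0,d]);\,d\in I^0\big]H(r-d).
\]
Suppose that $r/n\to x<1$. Since $(r-d)/(n-d)\le r/n$, the uniform convergence theorem gives $H(r-d)\le(x+o(1))H(n-d)$, uniformly in $d\le r$. This proves the upper bound for every interval. Apply it to the components of $[0,1]\setminus B$ and use subadditivity to get the lower bound.

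\textbf{Part (iii).} We may take $j$ to be an integer. The sum of $j$ steps exceeds $r$ with probability at most
\[
j\,\EE\min(\varphi_k,r+1)/(r+1)=jW_k(r)/(r+1)\le Cj\Fb_k(r).
\]
A decomposition at the first point therefore bounds $\mu^k(1\le|I\cap[0,r]|\le j)$ by $CjH(r)\le Cjr\Fb_k(r)^2$.
\end{proof}

\subsection{Convergence of Capacities}

Let $I_{j,n}$, $j\ge0$, be the zero sets of independent paths with law $\mu(\cdot\cap\bigcup_{t=0}^nA_t)/w_n$. For $|J|=m$ and $|B|>0$, put $T_J(B)=nB\cap\bigcap_{j\in J}I_{j,n}$. Hitting probabilities of these sets were analyzed in \cite{CS21} for $\beta<1/2$, and through capacities in \cite{Che25} for non-critical $\beta>1/2$. The next result is joint in $J$ and includes the critical case, where the escape probability can vanish.

\begin{proposition}\label{prop:cap}
\begin{itemize}
\item[(i)] $\capa(T_J(B))/\vartheta_n\Rightarrow\mathcal L_J(B)$, jointly for finitely many pairs $(J,B)$.
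\item[(ii)] $\lim_{\delta\to0}\limsup_n\PP\big(0<\capa(T_J(B))<\delta\vartheta_n\big)=0$.
\item[(iii)] If $J\ne J'$ or $B\cap B'=\emptyset$, then the paths with a zero in each of $T_J(B)$ and $T_{J'}(B')$ have $\mu$-measure $o_P(\vartheta_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $r_n=n/w_n^m=g_n\vartheta_n$ and $T=T_J(B)$.

\textbf{Cardinalities.} We show that $|T_J(B)|/r_n\Rightarrow\mathcal L_J(B)$ jointly, by the method of moments as in \cite{BOW20}. The joint moments are the Riemann sums for \eqref{eq:mom} in which each factor $c_\beta(t/n)^{\beta-1}$ is replaced by $w_nu(t)$.

If $m=1$, they converge because the measures $n^{-1}\sum_{t\ge0}w_nu(t)\delta_{t/n}$ converge vaguely to $c_\beta x^{\beta-1}dx$. If $m\ge2$, then $u(n)\sim c_\beta/w_n$. For ordered times $t_1\le\dots\le t_r$, Potter's bounds dominate the summand by
\[
C\prod_{i\ge2}\big((t_i-t_{i-1}+1)/n\big)^{\bs/2-1}.
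\]
The singularities are integrable, so the moments converge in this case too.

\textbf{Parts (i) and (ii).} In view of Lemma \ref{lem:adm}(iii), both follow from
\begin{equation}\label{eq:lln}
\capa(T)/\vartheta_n-|T|/r_n\to0\quad\text{in }L^1.
\end{equation}
Both terms have mean $|B|+o(1)$, by Lemma \ref{lem:renewal}(ii). The first is bounded in $L^2$, by Lemma \ref{lem:adm}(i). It is therefore enough to show that the positive part of the difference tends to zero in probability.

Let $0=S_0<S_1<\cdots$ be the common zeros of $m$ chains started at $0$, and realize $\varphi_p$ by adding one more chain. Put $e_t=\PP(t\in\{S_i\},\varphi_p>t)$. Decomposing at the last common zero of all $p$ chains gives $u(t)^m=\sum_{d\le t}u(d)^pe_{t-d}$. Hence $\sum_{t\le x}e_t\le G_m(2x)/G_p(x)$. Another last visit decomposition yields
\[
\EE\,\capa\{S_0,\dots,S_{r-1}\}=\sum_{i<r}\PP(\varphi_p>S_i)\le r\Fb_p(x)+G_m(2x)/G_p(x).
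\]
Take $r=\lceil\eta r_n\rceil$ and $x=\delta n$, and let $\delta\to0$ after $n\to\infty$. The mean is then at most $(\eta+o(1))\vartheta_n$. The argument of Lemma \ref{lem:adm}(i) bounds the second moment by twice the squared mean.

Starting from $\min T$, cut $\bigcap_{j\in J}I_{j,n}$ into blocks of $r$ points. The capacities of the blocks are i.i.d., and $\lceil|T|/r\rceil$ blocks cover $T$. Since $|T|/r_n$ is tight, subadditivity and Kolmogorov's maximal inequality give
\[
\capa(T)/\vartheta_n\le|T|/r_n+\eta+O_P(\sqrt\eta)+o_P(1).
\]
Letting $\eta\to0$ proves \eqref{eq:lln}.

\textbf{Part (iii).} Let $J=J'$. Apply Lemma \ref{lem:adm}(ii), with $\Phi(T)=\one(T\ne\emptyset)$, to the pieces of a partition of $[0,1]$ into intervals that includes $B$ and $B'$. The integrals add up to $(1+o(1))W_p(n)$. So the event that $I$ meets both $nB$ and $nB'$ has $\mu^p$-measure $o(w_n^m\vartheta_n)$, as required.

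Let $j\in J'\setminus J$. Put $J''=(J'\setminus\{j\})\cup\{0\}$ and $E=\{I_{0,n}\cap T_J(B)\ne\emptyset\}$. Integrating out $I_{j,n}$ shows that the expected measure is
\[
\EE\big[\one_E\,\capa(T_{J''}(B'))\big]\le C\vartheta_n\PP(E)^{1/2}.
\]
Finally, $\PP(E)\le W_p(n)/w_n^p\to0$.
\end{proof}

\section{Extremal Limit Theorems}\label{sec:main}

\subsection{Formulation of Main Results}

Let $\mathcal N$ be an infinitely divisible random measure on $\mathbb Y$ with control measure $\mu$ and constant local characteristics. Its local L\'evy measure is $\nu$; the Gaussian part and the drift are arbitrary. Unless stated otherwise, Assumptions \ref{as:tail} and \ref{as:mc} are in force. With the sequences in \eqref{eq:seq}, define
\[
X_t=\mathcal N(A_t),\qquad\M_n(B)=\max_{t\in nB}X_t,\qquad a_n=h(V(w_n)),\qquad\theta_n=\frac{h(V(\vartheta_n))}{h(V(w_n))}.
\]
By Lemma \ref{lem:tail}, all limit points of $(\theta_n)$ lie in $[0,1]$.

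\begin{theorem}[Convergence of Random Sup-Measures]\label{thm:main}
Suppose that $\theta_n\to\theta$, possibly along a subsequence. Then, along the same sequence,
\[
\frac{\M_n-b_n}{a_n}\Rightarrow\M_{\beta,\theta}\quad\text{in }\mathsf{SM}([0,1]).
\]
If $\theta<1$, the centering is
\[
b_n=mV(w_n)+V(\vartheta_n)+V(g_n).
\]
If $\theta=1$, it is given by \eqref{eq:bn} below.
\end{theorem}

For moderately heavy tails and non-critical $\beta>1/2$, this reduces to \cite[Theorem 5.3]{Che25}. Say that $(\M_n)$ \emph{has a limit} if some affine normalization of it converges weakly to a random sup-measure whose value on $[0,1]$ is finite and non-degenerate.

\begin{theorem}[Phase Diagram and Sharpness]\label{thm:sharp}
\begin{itemize}
\item[(i)] Unless $\beta$ is critical and $\rho=1$, the sequence $\theta_n$ converges to the value in \eqref{eq:table}. For every critical $\beta$, each $\theta\in[0,1]$ occurs with $\rho=1$.
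\item[(ii)] $(\M_n)$ has a limit if and only if $\theta_n$ converges.
\item[(iii)] Let $\beta\in(0,1)$ be arbitrary, and let $L_\beta$ tend to a positive constant. There is a subexponential L\'evy measure in the Gumbel MDA for which $(\M_n)$ has no limit.
\end{itemize}
\end{theorem}

\begin{theorem}[Convergence of Extremal Processes]\label{thm:ep}
In the setting of Theorem \ref{thm:main}, put $\mathcal E_n(t)=(\M_n([0,t])-b_n)/a_n$ and $\mathcal E(t)=\M_{\beta,\theta}([0,t])$.
\begin{itemize}
\item[(i)] $\mathcal E_n\Rightarrow\mathcal E$ in $(D[t_0,t_1],M_1)$ for all $0<t_0<t_1\le1$.
\item[(ii)] If $\beta$ is non-critical, $\rho=1$ and $V(\vartheta_n)/a_n\to\infty$, then $M_1$ cannot be replaced by $J_1$.
\end{itemize}
\end{theorem}

Part (ii) applies to the moderately heavy tail $\exp(-e^{(\log x)^{3/4}})$, for which $V(\vartheta_n)/a_n=(\log n)^{1-o(1)}$. The $J_1$ assertion of \cite[Theorem 5.4]{Che25} therefore needs a further hypothesis.

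\subsection{Series Representation}

We write
\[
N=\log n,\qquad\ell_1=\log w_n\sim(1-\beta)N,\qquad\ell_2=\log\vartheta_n\sim\bs N,\qquad\ell_3=\log g_n=o(N).
\]
By Lemma \ref{lem:renewal}, $\ell_1-\ell_2\to\infty$.

Let $\Pi$ be a Poisson process on $(0,\infty)\times\mathbb Y$ with intensity $e^{-s}ds\,\mu(dy)$. A point $(s,y)$ has \emph{level} $s$, and it \emph{visits} $t$ if $y_t=0$. We may assume that $\mathcal N=\mathcal N^{(\infty)}$, where
\[
\mathcal N^{(s)}=\mathcal N^{(0)}+\sum_{(r,y)\in\Pi,\ r\le s}v(r)\delta_y,\qquad X_t^{(s)}=\mathcal N^{(s)}(A_t).
\]
Here $\mathcal N^{(0)}$ is independent of $\Pi$ and has L\'evy measure $\nu|_{(-\infty,x_0]}$. Thus $\EE e^{\lambda X_0^{(0)}}<\infty$ for all $\lambda>0$ \cite[Theorem 25.3]{Sat13}. Subexponentiality gives \cite{EGV79}
\begin{equation}\label{eq:egv}
\PP(X_0>x)\sim\PP\big(X_0-X_0^{(0)}>x\big)\sim\nub(x).
\end{equation}

The points that visit $[0,n]$ can be listed with levels $\ell_1+U_j$ and zero sets $I_{j,n}$, for $\Gamma_j<w_n$. Let $\Omega_K$ be the event that all these levels are at most $\ell_1+K$. Then $\PP(\Omega_K^c)\le e^{-K}$.

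For a finite set $\alpha$ of points, $Y_\alpha$ is the sum of their jumps $v(s)$, and $I_\alpha$ is the set of times in $[0,n]$ visited by all of them. Expected numbers of such sets are computed with the multivariate Mecke formula \cite[Theorem 4.4]{LP17}.

\subsection{The Remainder after $m+1$ Jumps}

Whenever $\rho>0$, we put $c_n=V(g_n)$ and fix $\kappa$ with $1<\kappa<1/(1-\rho)$.

\begin{lemma}\label{lem:rem}
Let $\rho>0$. There is $\epsilon\in(0,\bs/2)$ such that the following hold, uniformly in $s\ge\epsilon N$.
\begin{itemize}
\item[(i)] Whp, $\max_{0\le t\le n}X_t^{(\epsilon N)}\le v(\ell_2)/2$.
\item[(ii)] For large $n$ and all $y\in\mathbb R$,
\[
\int\PP\Big(\max_{t\in I\cap[0,n]}X_t^{(s)}>c_n+y\Big)d\mu^p\le Cw_n^m\vartheta_ne^{-\kappa y_+/a(s)}.
\]
\item[(iii)] If $|B|>0$ and $\eta>0$, then
\[
\int\one(I\cap nB\ne\emptyset)\,\PP\Big(\Big|\max_{t\in I\cap nB}X_t^{(s)}-c_n\Big|>\eta a_n\Big)d\mu^p=o(w_n^m\vartheta_n).
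\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\eta<1$ and $\lambda=(1-\eta)s/v(s)$. For large $s$ we have $\lambda\le1$, and Lemma \ref{lem:tail}(iii) gives $\lambda v(r)\le(1-\eta/2)r$ for all $r\le s$. So $\EE e^{\lambda X_0^{(s)}}\le C_\eta$, and
\begin{equation}\label{eq:chernoff}
\PP(X_0^{(s)}>y)\le C_\eta\exp\big(-(1-\eta)sy/v(s)\big).
\end{equation}

\textbf{Part (i).} By Lemma \ref{lem:tail}(ii), we can choose $\epsilon$ so small that $\epsilon v(\ell_2)/v(\epsilon N)\ge8$ eventually. Use \eqref{eq:chernoff} with $\eta=1/2$ and a union bound.

\textbf{Part (ii).} The integral is at most $\min\{W_p(n),(n+1)\PP(X_0^{(s)}>c_n+y)\}$. So it suffices to show that
\[
g_n\PP(X_0^{(s)}>c_n+y)\le Ce^{-\kappa y/a(s)},\qquad y\ge0.
\]
By \eqref{eq:egv}, the left side is at most
\begin{equation}\label{eq:onejump}
C\exp\Big(-\int_{c_n}^{c_n+y}\frac{du}{h(u)}\Big).
\end{equation}
Since $\ell_3=o(s)$, we have $c_n=o(v(s))$. For a small fixed $\delta$, $h\le a(s)/\kappa$ on $[0,2\delta v(s)]$. This settles $y\le\delta v(s)$.

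For $y>\delta v(s)$ we have $\log g_n\le\eta sy/v(s)$. Then \eqref{eq:chernoff} gives the bound $C\exp(-(1-2\eta)sy/v(s))$. For small $\eta$, Lemma \ref{lem:tail}(ii) shows that $(1-2\eta)s/v(s)\ge\kappa/a(s)$.

\textbf{Part (iii).} Since $c_n+a_n=o(v(\ell_1))$, we have $h=o(a_n)$ on $[0,c_n+\eta a_n]$. Hence \eqref{eq:onejump} and the union bound handle upward deviations.

For downward deviations, note that $a_n\to\infty$ and $X^{(s)}\ge X^{(0)}$. This suffices if $g_n$ is bounded. Otherwise, put $T=I\cap nB$. Then
\[
\int\sum_{t,t'\in T}u(|t-t'|)\,d\mu^p\le2(n+1)G_{p+1}(n)\le Cn.
\]
By this and Lemma \ref{lem:adm}(iii), outside a set of measure $C\delta n/g_n$, a non-empty $T$ satisfies $|T|\ge\delta g_n$ and $\sum_{t,t'\in T}u(|t-t'|)\le g_n/\delta$. Then $\capa(T)\ge\delta^3g_n$ by \eqref{eq:energy}.

Such a $T$ is visited by a point with level in $(\ell_3-R,\epsilon N]$ with probability at least $1-\exp(-\delta^3e^R/2)$. The first such time $t$ is independent of $X^{(0)}$, and
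\[
X_t^{(s)}\ge v(\ell_3-R)+X_t^{(0)}=c_n-o_P(a_n).
\]
Let $n\to\infty$, then $R\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{The Clustered Regime}

In this subsection $\theta<1$. Then $\rho>0$ and $v(\ell_2)/v(\ell_1)\to\theta^{1/\rho}<1$. Given $K>0$, a \emph{top point} is one that visits $[0,n]$ and has level above $\ell_1-K$.

\begin{proposition}[Truncation]\label{prop:trunc}
For every $x\in\mathbb R$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\big(X_t>b_n+xa_n\text{ for some }t\in[0,n]\text{ visited by fewer than $m$ top points}\big)=0.
\]
\end{proposition}

\begin{proof}
We may work on $\Omega_{K_0}$ for a fixed $K_0$. Let $s_1\ge s_2\ge\cdots$ be the levels of the points visiting such a $t$, completed by zeros. Then $s_m\le\ell_1-K$. By Lemma \ref{lem:rem}(i), whp all such times with $s_p\le\epsilon N$ satisfy
\[
X_t\le mv(\ell_1)+(mK_0-K+o(1))a_n+v(\ell_2)/2.
\]
This is below $b_n+xa_n$ if $K$ is large.

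For $s_p>\epsilon N$, put
\[
d=\sum_{i\le m}(\ell_1-s_i)_+,\qquad f=s_p-\ell_2,\qquad D=mv(\ell_1)+v(\ell_2)+xa_n-\sum_{i\le p}v(s_i).
\]
Apply the Mecke formula to the $p$ highest points at $t$, and use Lemma \ref{lem:rem}(ii). The remaining probability is at most
\begin{equation}\label{eq:first}
C\int\exp\big(d-f-\kappa D_+/a(s_p)\big)\,ds_1\cdots ds_p,
\end{equation}
where the integral is over $\ell_1+K_0\ge s_1>\dots>s_p>\epsilon N$ with $s_m\le\ell_1-K$.

Let $E=\sum_{i\le m}(v(\ell_1)-v(s_i))_+\ge Ka_n/2$ and $q=q(v(s_p),v(\ell_1))$. Fix a small $\eta>0$. For large $K$ and $n$, formula \eqref{eq:level} and the asymptotic monotonicity of $h$ give
\[
D\ge(1-\eta)E-\big(v(s_p)-v(\ell_2)\big),\qquad d\le(1+\eta)qE+1,\qquad q\le\frac{1+\eta}{a(s_p)}.
\]
If $f\ge0$, then \eqref{eq:convex} gives $f+1\ge\kappa_1q\,(v(s_p)-v(\ell_2))$. With $1<\kappa_2<\min(\kappa,\kappa_1)$, we obtain
\[
\frac{\kappa D_+}{a(s_p)}\ge\kappa_2qD\ge\kappa_2\frac{1-\eta}{1+\eta}(d-1)-\frac{\kappa_2}{\kappa_1}(f+1).
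\]
If $f<0$, then $|f|\le(1+\eta)(v(\ell_2)-v(s_p))/a(s_p)+1$, and therefore
\[
\frac{\kappa D_+}{a(s_p)}\ge\kappa\frac{1-\eta}{(1+\eta)^2}(d+|f|-2).
\]
In both cases the integrand in \eqref{eq:first} is at most $Ce^{-c(d+|f|)}$. Since $d\ge K$, the integral is at most $C_{K_0}e^{-cK/2}$.
\end{proof}

\begin{proposition}[Maxima over an Intersection]\label{prop:top}
Fix $K$, and let $X'$ be a copy of $X^{(\ell_1-K)}$ independent of $(I_{j,n})$. Then, jointly for finitely many sets $J$ and disjoint intervals $B_i$,
\[
\frac1{a_n}\Big(\max_{t\in T_J(B_i)}X_t'-v(\ell_2)-c_n\Big)\Rightarrow\theta\mathcal Z_J(B_i)\quad\text{in }[-\infty,\infty).
\]
\end{proposition}

\begin{proof}
Let $S_{J,i}$ be the highest level among the points of $X'$ that visit $T_J(B_i)$. By Proposition \ref{prop:cap}(iii) and $\vartheta_n=o(w_n)$,
\[
\PP\big(S_{J,i}\le\ell_2+y_{J,i}\text{ for all }J,i\ \big|\ (I_{j,n})\big)=\exp\Big(-\sum_{J,i}e^{-y_{J,i}}\frac{\capa(T_J(B_i))}{\vartheta_n}\Big)+o_P(1).
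\]
Hence $S_{J,i}-\ell_2\Rightarrow\mathcal Z_J(B_i)$ jointly.

Write $T=T_J(B_i)$ and $S=S_{J,i}$. By Proposition \ref{prop:cap}(ii), $S-\ell_2$ is tight on $\{T\ne\emptyset\}$. On this event, $(v(S)-v(\ell_2))/a_n=\theta(S-\ell_2)+o_P(1)$. It remains to show that, for each $R$,
\begin{equation}\label{eq:top}
\max_{t\in T}X'_t=v(S)+c_n+o_P(a_n)\quad\text{on }\{S>\ell_2-R\}.
\end{equation}

For a point $z$ of level $s$ that visits $T$, let $M_z$ be the maximum of $X_t^{(s-)}$ over the times in $T$ that it visits. Then $\max_TX'\ge v(s)+M_z$. Conversely, $X'_t\le v(s)+M_z$ if $z$ is the highest point visiting $t$. We consider three ranges of levels, with $R'>R$.

Times visited by no point above level $\epsilon N$ are irrelevant, by Lemma \ref{lem:rem}(i).

Next, by Lemma \ref{lem:rem}(ii), the expected number of points with $\epsilon N<s\le\ell_2-R'$ and $v(s)+M_z>v(\ell_2-R)+c_n$ is at most
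\[
C\int_{\epsilon N}^{\ell_2-R'}\exp\Big(\ell_2-s-\kappa\frac{v(\ell_2-R)-v(s)}{a(s)}\Big)ds\le C_Re^{-cR'}.
\]
Here we used that the fraction is at least $(1-o(1))(\ell_2-R-s)-1$.

Finally, by Lemma \ref{lem:rem}(iii), the expected number of points with $s>\ell_2-R'$ and $|M_z-c_n|>\eta a_n$ tends to zero. Letting $R'\to\infty$ and $\eta\to0$ proves \eqref{eq:top}.
\end{proof}

\subsection{The Scattered Regime}

In this subsection $\theta=1$. We replace $\M_n$ by a maximum over small sets of high points, and show that the successful sets are asymptotically Poisson.

\subsubsection{Cores and the Centering}

Suppose first that $\rho>0$. Then $v(\ell_2)\sim v(\ell_1)$, so $\Delta=\ell_1-\ell_2=o(v(\ell_1)/a_n)$ by \eqref{eq:level}. Choose $\omega=\omega_n$ with $\Delta=o(\omega)$ and $\omega=o(v(\ell_1)/a_n)$. In particular $\omega=o(N)$. Put
\[
\sigma=\ell_1-\omega,\qquad k_0=p,\qquad\xi_t\equiv c_n.
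\]
If $\rho=0$, put instead
\[
\epsilon=\frac\bs{100},\quad\sigma=\epsilon N,\quad k_0=\Big\lfloor\frac2{3\epsilon}\Big\rfloor,\quad c_n=2v(3\sigma),\quad\xi_t=\min\big(X_t^{(\sigma)},c_n\big).
\]
In both cases $a(s)\sim a_n$ uniformly on $[\sigma-R,\ell_1+R]$, for each fixed $R$. If $\rho=0$, then also $v(s)\sim sa_n$ there.

A \emph{core} is a set $\alpha$ of points of level above $\sigma$ with $p\le|\alpha|\le k_0$. Its \emph{score on $B$} is $Y_\alpha+\max_{t\in I_\alpha\cap nB}\xi_t$. Let $\M_n^*(B)$ be the largest score on $B$ of a core in $\Pi$. Note that $\xi$ is independent of the points above level $\sigma$.

Let $Q$ be the measure $e^{-\sum s_i}ds$, in any dimension. For $K\in\mathbb R$ put
\[
Q_k^K(b)=Q\Big\{s\in(\sigma,\ell_1+K]^k:\ \sum_iv(s_i)>b\Big\}.
\]
The expected number of cores with levels at most $\ell_1+K$ and score on $B$ above $b$ is
\[
\lambda_n^K(b,B)=\sum_{k=p}^{k_0}\frac1{k!}\int\EE\,Q_k^K\Big(b-\max_{t\in I\cap nB}\xi_t\Big)d\mu^k.
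\]
We omit $B$ when $B=[0,1]$. For $\rho>0$, simply $\lambda_n^0(b)=W_p(n)Q_p^0(b-c_n)/p!$. The centering is
\begin{equation}\label{eq:bn}
b_n=\inf\{b:\lambda_n^0(b)\le1\}.
\end{equation}

Consider the cores of $p$ points with levels in $[s,s+1]$, where $s=\ell_1-3\Delta/(2p)$ if $\rho>0$, and $s=(1-\epsilon/2)N/p$ if $\rho=0$. Since $W_p(n)e^{-ps}\to\infty$, they show that for large $n$
\begin{equation}\label{eq:bnlow}
b_n\ge pv(\ell_1)+c_n-2\Delta a_n\quad(\rho>0),\qquad b_n\ge(1-\epsilon)Na_n\quad(\rho=0).
\end{equation}
In both cases $(b_n-c_n-k_0v(\sigma))/a_n\to\infty$.

\begin{lemma}[Exchange of Size between Jumps]\label{lem:flat}
Fix $k\ge p$ and $x,K\in\mathbb R$, and let $d_n\to\infty$. Uniformly in $b\ge kv(\sigma)+d_na_n$,
\[
Q_k^K(b+xa_n)=(e^{-x}+o(1))\,Q_k^0(b)+o(1/W_k(n)).
\]
\end{lemma}

\begin{proof}
Fix $K'>|K|+|x|+1$. Let $E^\pm(b)$ be the set of $s\in(\sigma\mp K',\ell_1\pm K']^k$ with $\sum v(s_i)>b$. We claim that
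\begin{equation}\label{eq:boundary}
Q\big(E^+(b)\setminus E^-(b)\big)=o\big(Q(E^+(b))\big)+o(1/W_k(n)).
\end{equation}
Fix an integer $R$ and put $R'=2K'R+1$. A point of the difference has a coordinate, say $s_1$, within $K'$ of $\ell_1$ or of $\sigma$.

Let $s_1$ be near $\ell_1$. The set where all coordinates exceed $\ell_1-R'$ has mass at most $e^{kR'}w_n^{-k}=o(1/W_k(n))$. Otherwise another coordinate, say $s_2$, is at most $\ell_1-R'$. We then translate $(s_1,s_2)$ by $(-2K'i,\,2K'i+1)$, for $i=1,\dots,R$.

Let $s_1$ be near $\sigma$. The lower bound on $b$ forces another coordinate, say $s_2$, to exceed $\sigma+R'$. We then translate $(s_1,s_2)$ by $(2K'i+1,\,-2K'i)$.

Each translation increases $\sum v(s_i)$ by $(1+o(1))a_n$ and multiplies $Q$ by $e^{-1}$. For each choice of case and coordinates, the $R$ images are disjoint subsets of $E^+(b)$. So the translated parts have total mass at most $2ek^2Q(E^+(b))/R$. This proves \eqref{eq:boundary}.

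Now let $0<\eta<1$. Adding $(x+\eta)/k$ to all coordinates maps $E^-(b)$ into $E^+(b+xa_n)$. Adding $(\eta-x)/k$ maps $E^-(b+xa_n)$ into $E^+(b)$. These maps multiply $Q$ by $e^{-x-\eta}$ and $e^{x-\eta}$. Combine this with \eqref{eq:boundary} and let $\eta\to0$.
\end{proof}

Since $\xi\le c_n$, the lemma gives $\lambda_n^K(b_n+xa_n)=(e^{-x}+o(1))\lambda_n^0(b_n)+o(1)$. Taking $K=0$ and small $x$ of either sign, we see from \eqref{eq:bn} that $\lambda_n^0(b_n)\to1$. The function $T\mapsto\EE Q_k^K(b-\max_T\xi)$ is admissible, so Lemma \ref{lem:adm}(ii) yields
\begin{equation}\label{eq:intensity}
\lambda_n^K(b_n+xa_n,B)\to|B|e^{-x}\qquad\text{for all }x,K\in\mathbb R.
\end{equation}

\begin{example}[Explicit Centering at Criticality]\label{ex:crit}
Let $\beta=m/(m+1)$, and let $L_\beta$ tend to a positive constant. The proof of Lemma \ref{lem:renewal} gives $w_n/\vartheta_n\sim c_\beta^p\log n$. Take $\nub(x)=\exp(-(\log x)^\gamma)$ with $\gamma>1$, or $\nub(x)=\exp(-x^\gamma)$ with $0<\gamma<1$.

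Then $\theta=1$, $c_n=o(a_n)$, and $v(\ell_1-y)=v(\ell_1)-(y+o(1))a_n$ uniformly for $0\le y\le2\Delta$. Hence $\lambda_n^0(pv(\ell_1)-da_n)\sim e^{d-\Delta}d^m/(p!\,m!)$ for $d\sim\Delta$. Therefore
\[
b_n=(m+1)V(w_n)-a_n\Big(\log\log n-m\log\log\log n+\log\big(c_\beta^{m+1}m!\,(m+1)!\big)+o(1)\Big).
\]
\end{example}

\subsubsection{Poisson Approximation}

The next proof is a generating function version of the Chen--Stein method \cite{AGG89}.

\begin{proposition}\label{prop:poisson}
For disjoint intervals $B_1,\dots,B_r$ and real $x_1,\dots,x_r$,
\[
\PP\big(\M_n^*(B_i)\le b_n+x_ia_n\text{ for all }i\big)\to e^{-\lambda},\qquad\lambda=\sum_i|B_i|e^{-x_i}.
\]
\end{proposition}

\begin{proof}
Call a core \emph{good} if its score on some $B_i$ exceeds $b_n+x_ia_n$. Fix $K\ge1$. The limit in \eqref{eq:intensity} does not depend on $K$, so whp no good core has its highest level in $(\ell_1-K,\ell_1+K]$. From now on we consider only cores with levels at most $\ell_1-K$. Let $Z$ be the number of good ones. Since $\PP(\Omega_K^c)\le e^{-K}$, it suffices to prove
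\begin{equation}\label{eq:goal}
\limsup_n|\PP(Z=0)-e^{-\lambda}|\le Ce^{-K},
\end{equation}
with $C$ independent of $K$.

Put $b^-=b_n+(\min_ix_i-1)a_n$. Apply \eqref{eq:intensity} to $[0,1]$ and to the pieces of a partition that includes the $B_i$. It follows that the expected number of cores scoring above $b^-$ on two of the $B_i$ tends to zero. Hence $\EE Z\to\lambda$.

\textbf{Step 1: dependence through $\xi$.} This step is needed only for $\rho=0$; otherwise $\xi$ is constant and we put $\xi^\alpha=\xi$. For a core $\alpha$, let
\[
H_\alpha=\bigcup_{t\in I_\alpha}A_t,\qquad\xi_t^\alpha=\min\big(\mathcal N^{(\sigma)}(A_t\setminus H_\alpha),c_n\big).
\]
For fixed $\alpha$, the process $\xi^\alpha$ is independent of the event that $\alpha$ is good.

Say that $\alpha$ \emph{disturbs} $\alpha'$ if $|\xi_t-\xi^\alpha_t|>1$ for some $t\in I_{\alpha'}$. The truncation inequality for characteristic functions gives $\PP(|\mathcal N^{(0)}(H)|>1)\le C\mu(H)$. Also, $\Pi$ has a point with path in $H$ with probability at most $\mu(H)$. Therefore
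\[
\PP(\alpha\text{ disturbs }\alpha')\le C\sum_{t\in I_\alpha}\sum_{t'\in I_{\alpha'}}u(|t-t'|).
\]

Call a core a \emph{candidate} if its levels add up to at least $(1-8\epsilon)N$. By \eqref{eq:bnlow}, every core with $Y_\alpha+c_n>b^-$ is a candidate. Consider pairs of candidates with exactly $j$ common points, where $0\le j\le m$.

The double sum above integrates over the paths to at most $2(n+1)G_{j+1}(n)$. The levels of $\alpha$ range over a set of $Q$-mass at most $n^{-1+9\epsilon}$. The levels of $\alpha'\setminus\alpha$ add up to at least $(1-8\epsilon)N-j\ell_1$, which gives mass at most $n^{-\beta_j+9\epsilon}$. So the expected number of such pairs in which $\alpha$ disturbs $\alpha'$ is at most
\begin{equation}\label{eq:disturb}
n^{18\epsilon-\beta_j+\beta_{j+1}+o(1)}\le n^{18\epsilon-\bs+o(1)}\to0.
\end{equation}

\textbf{Step 2: overlapping cores.} We show that the expected number of pairs of distinct good cores with $j\ge1$ common points is at most $Ce^{-K}+o(1)$.

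First let $j\le m$. Let $\pi(\alpha)$ be the probability, over $\xi$, that $\alpha$ scores above $b^-$ on $[0,1]$. Comparing $\xi$ with $\xi^\alpha$ gives
\[
\PP(\alpha\text{ and }\alpha'\text{ are good})\le\pi(\alpha)\pi(\alpha')+2\PP(\alpha\text{ disturbs }\alpha').
\]
The last term is covered by \eqref{eq:disturb}.

Let $s$ be the vector of levels of the $j$ common points, and let $T$ be their set of common zeros in $[0,n]$. Integrate $\pi(\alpha)$ over the other points of $\alpha$, allowing their levels to range over $(\sigma,\ell_1]$, and sum over $|\alpha|$. Call the result $\Phi_s(T)$. It is admissible in $T$ and nondecreasing in $s$. With $\overline\Phi_s=\int\Phi_s(I\cap[0,n])\,d\mu^j$, we have
\[
\int_{(\sigma,\ell_1]^j}\overline\Phi_s\,Q(ds)\le C\lambda_n^0(b^-)\le C.
\]
The box $(\ell_1-K,\ell_1]^j$ has $Q$-mass $(e^K-1)^jw_n^{-j}$. By monotonicity, $\overline\Phi_s\le Ce^{-K}w_n^j$ for $s\in(\sigma,\ell_1-K]^j$. By Lemma \ref{lem:adm}(i) and $W_j(n)\asymp w_n^j$, the integral of $\pi(\alpha)\pi(\alpha')$ is at most
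\[
\frac4{W_j(n)}\int_{(\sigma,\ell_1-K]^j}\overline\Phi_s^{\,2}\,Q(ds)\le Ce^{-K}.
\]

Now let $j\ge p$, which can occur only if $\rho=0$. By symmetry we may assume that $\alpha'\not\subset\alpha$. Let $M_\alpha$ be the largest $|I_{\alpha''}|$ over subsets $\alpha''\subset\alpha$ of size $p$. Given $\alpha$, the expected number of such $\alpha'$ with $I_{\alpha'}\ne\emptyset$ is at most $Ce^{-\sigma}M_\alpha$.

The good cores with $M_\alpha\le n^{\epsilon/2}$ therefore contribute $O(n^{-\epsilon/2})$. After the first common zero of $p$ paths, each step exceeds $n$ with probability $\Fb_p(n)=n^{-o(1)}$. So the other cores contribute at most $Cnw_n^{k_0}(1-\Fb_p(n))^{n^{\epsilon/2}-1}$, which tends to zero.

\textbf{Step 3: the generating function.} Let $\phi(z)=\EE z^Z$ for $0\le z\le1$, and let $\Lambda$ be the mean measure of the cores. The Mecke formula gives
\[
\phi'(z)=\int\EE\big[\one(\alpha\text{ good})\,z^{Z+Z_\alpha}\big]\Lambda(d\alpha),
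\]
where $Z_\alpha$ counts the good cores in $\Pi\cup\alpha$ that meet $\alpha$ and differ from it. By Step 2, deleting $Z_\alpha$ causes an error of at most $Ce^{-K}+o(1)$.

Let $Z(y)$ be the count $Z$ with all thresholds raised by $y$. Let $Z^\alpha(y)$ be the same count computed with $\xi^\alpha$. If $\alpha$ disturbs no candidate in $\Pi$, then
\[
Z(2)\le Z^\alpha(1)\le Z\le Z^\alpha(-1)\le Z(-2).
\]
The counts $Z^\alpha(\pm1)$ are independent of the event that $\alpha$ is good. Moreover, $\EE[Z(-2)-Z(2)]\to0$ by \eqref{eq:intensity}, since $a_n\to\infty$. Together with \eqref{eq:disturb} for $j=0$, this gives, uniformly in $z$,
\[
\int\EE\big[\one(\alpha\text{ good})\,z^Z\big]\Lambda(d\alpha)=\phi(z)\,\EE Z+o(1).
\]
Thus $|\phi'-\lambda\phi|\le Ce^{-K}+o(1)$ on $[0,1]$. Integrating $(e^{-\lambda z}\phi(z))'$ over $[0,1]$ proves \eqref{eq:goal}.
\end{proof}

\subsubsection{Comparison with the Original Sequence}

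\begin{proposition}\label{prop:compare}
Let $|B|>0$, $x\in\mathbb R$ and $b=b_n+xa_n$. Then
\[
\max(\M_n(B),b)-\max(\M_n^*(B),b)=o_P(a_n).
\]
\end{proposition}

\begin{proof}
We may work on $\Omega_K$ for a fixed $K>0$.

\textbf{The case $\rho>0$.} By Lemma \ref{lem:rem}(i) and \eqref{eq:bnlow}, whp every $t$ with $X_t>b$ is visited by at least $p$ points above level $\epsilon N$. Let $\alpha$ consist of the $p$ highest, and put $D=b-c_n-Y_\alpha$. By Lemma \ref{lem:rem}(ii), the levels $s_1>\dots>s_p$ of such sets have intensity at most
\[
Cw_n^m\vartheta_ne^{-\kappa D_+/a(s_p)}Q(ds).
\]

First consider $Y_\alpha\le pv(\ell_1)-\omega a_n/2$. This range contains all sets with $s_p\le\sigma$. Put
\[
d=\sum_{i\le p}(\ell_1-s_i)_+,\qquad E=\sum_{i\le p}(v(\ell_1)-v(s_i))_+\ge\omega a_n/2.
\]
By \eqref{eq:bnlow}, $D\ge E-O(\Delta a_n)=(1-o(1))E$. By \eqref{eq:level}, $d\le(1+o(1))E/a(s_p)+1$. So this range has total intensity at most $Ce^{-\Delta}\int e^{-cd}ds\to0$.

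Next consider $pv(\ell_1)-\omega a_n/2<Y_\alpha\le b_n-c_n-Ra_n$, for an integer $R>|x|$. Fix $1<\kappa_3<\kappa_4<\kappa$. Iterating Lemma \ref{lem:flat} gives $\lambda_n^K(b_n-ja_n)\le Ce^{\kappa_3j}$ for all $j\ge0$ with $b_n-c_n-ja_n\ge pv(\ell_1)-\omega a_n$. Cut the range of $Y_\alpha$ into slices of width $a_n$. Its total intensity is then at most $C\sum_{j\ge R}e^{(\kappa_3-\kappa_4)j}$, which is small for large $R$.

There remain the cores with $Y_\alpha+c_n>b_n-Ra_n$. They include all cores that score above $b$. By \eqref{eq:intensity} and Lemma \ref{lem:rem}(iii), whp each of them with $I_\alpha\cap nB\ne\emptyset$ satisfies
\[
\Big|\max_{t\in I_\alpha\cap nB}X_t^{(s_p-)}-c_n\Big|\le\eta a_n.
\]
For $t\in I_\alpha$ we have $X_t\ge Y_\alpha+X_t^{(s_p-)}$, with equality if $\alpha$ consists of the $p$ highest points at $t$. Letting $R\to\infty$ and $\eta\to0$ proves the claim.

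\textbf{The case $\rho=0$.} Clearly $\M_n^*\le\M_n$. We show that whp every $X_t>b$ with $t\in[0,n]$ equals $Y_\alpha+\xi_t$ for a core $\alpha$ with $t\in I_\alpha$. Put
\[
\widetilde X=X_0^{(\ell_1+K)},\qquad\Sigma=X_0^{(2\sigma)}-X_0^{(0)},\qquad y_0=v(3\sigma).
\]
Let $S$ be the sum of the levels of the points visiting $0$. Let $\chi$ be the number of these levels in $(3\sigma,6\sigma]$. Put $\Omega'=\{S\le1.1N,\ X_0^{(0)}\le N\}$. Since $\EE e^{\lambda S}<\infty$ for $\lambda<1$, we have $\EE[1+\chi;(\Omega')^c]=o(1/n)$. On $\Omega'$ we have $\chi\le1/\epsilon$.

Consider the event $\Omega'\cap\{\Sigma\le y_0,\widetilde X>b\}$. On it, $X_0^{(\sigma)}\le N+y_0\le c_n$, so $X_0^{(\sigma)}=\xi_0$. Let $k$ be the number of points visiting $0$ with levels in $(\sigma,\ell_1+K]$. At most three of these levels are below $2\sigma$, so $k\le3+0.55/\epsilon\le k_0$. Furthermore,
\[
mv(\ell_1+K)+v(6\sigma)+c_n=(1-\bs+12\epsilon+o(1))Na_n<b.
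\]
Hence $k\ge p$, and $k>p$ if $\chi\ge1$. In particular, these points form a core. By the union bound over $t$, it now suffices to show that
\[
P_n:=\PP(\widetilde X>b,\ \Sigma>y_0)=o(1/n).
\]
For $k>p$ we have $W_k(n)\ge cn$. So the same observations give
\begin{equation}\label{eq:many}
\PP\big(\Omega',\ \Sigma\le y_0,\ \chi\ge1,\ \widetilde X>b\big)\le\sum_{k=p+1}^{k_0}\frac{\EE Q_k^K(b-\xi_0)}{k!}\le\frac{C\lambda_n^K(b)}n\le\frac Cn.
\end{equation}

To bound $P_n$, we merge several small jumps into one. View $\Sigma$ as the value at time $1$ of a compound Poisson process $\Sigma(\cdot)$, and let $\tau$ be its first passage time above $y_0$. We claim that for some $\delta_n\to0$ and all real $z$,
\begin{equation}\label{eq:merge}
\PP(\tau\le1,\ \Sigma(\tau)>z)\le\delta_n\int_{3\sigma}^{6\sigma}e^{-s}\one(v(s)>z)\,ds.
\end{equation}
Only $y_0\le z\le y_0+v(2\sigma)$ needs to be checked. There $v(6\sigma-1)>z$, so the integral is at least $\nub(z)/2$. By \eqref{eq:egv}, the probability that $X_0-X_0^{(0)}$ exceeds $z$ while no single jump does is $o(\nub(z))$. This probability is at least $e^{-1}\PP(\Sigma>z)$, which proves \eqref{eq:merge}.

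On $\{\tau\le1\}$, the variable $\Sigma$ is at most $\Sigma(\tau)$ plus an independent copy of $\Sigma$. By \eqref{eq:merge}, the Mecke formula and \eqref{eq:many},
\[
P_n\le\delta_n\int_{3\sigma}^{6\sigma}e^{-s}\,\PP(v(s)+\widetilde X>b)\,ds=\delta_n\EE[\chi;\widetilde X>b]\le C\delta_n(P_n+1/n).
\]
Hence $nP_n\to0$.
\end{proof}

\subsection{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\theta=1$, combine Propositions \ref{prop:poisson} and \ref{prop:compare}.

Let $\theta<1$. Fix $K$ and condition on the finitely many $U_j$ that exceed $-K$. By Lemma \ref{lem:renewal}(iii), whp no time in $[0,n]$ is visited by $p$ top points. A time visited by the $m$ top points with indices in $J$ then satisfies
\begin{equation}\label{eq:decomp}
X_t=mv(\ell_1)+(U_J+o(1))a_n+X_t^{(\ell_1-K)}.
\end{equation}
The last process is independent of the top points. By Proposition \ref{prop:top}, the normalized maxima over such times in $nB_i$ converge jointly to
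\[
\max_{J\subset\{j:U_j>-K\}}\big(U_J+\theta\mathcal Z_J(B_i)\big).
\]
These variables increase to $\M_{\beta,\theta}(B_i)$ as $K\to\infty$. Proposition \ref{prop:trunc} shows that the other times do not affect the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Part (i).} We have $\theta_n=a(\ell_2)/a(\ell_1)$ and $\ell_2/\ell_1\to\bs/(1-\beta)$. The table follows from Lemma \ref{lem:tail}(ii).

Now let $\beta$ be critical and let $L_\beta$ tend to a positive constant, so that $\ell_1-\ell_2\sim\log N$. Take $\nub(x)=x^{-\gamma\log\log x}$ for large $x$. Then $h(x)\sim x/(\gamma\log\log x)$, and \eqref{eq:level} gives $\log(v(\ell_1)/v(\ell_2))\to1/\gamma$. Thus $\theta=e^{-1/\gamma}$. In the same way, $x^{-\sqrt{\log\log x}}$ gives $\theta=0$. Example \ref{ex:crit} gives $\theta=1$.

These tails, and those in part (iii), are subexponential by Pitman's criterion \cite{Pit80}. It states that $e^{-\psi}$ is subexponential if $\psi'$ eventually decreases to $0$ and $e^{x\psi'-\psi}\psi'$ is integrable. In all our examples $x\psi'\le\frac34\psi$ eventually.

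\textbf{Part (ii).} Sufficiency is Theorem \ref{thm:main}. If $(\M_n)$ has a limit, then by convergence of types the laws of $\M_{\beta,\theta}$, for the limit points $\theta$ of $(\theta_n)$, are affine images of each other. We show that this forces the limit points to coincide.

For every $\theta\in[0,1]$, Proposition \ref{prop:nongumbel} gives $\log\PP(\M_{\beta,\theta}([0,1])>x)\sim-x$. So the affine maps are translations. Next,
\[
\M_{\beta,\theta}([0,\tfrac12])\overset{d}=\M_{\beta,\theta}([0,1])-\big(m(1-\beta)+\theta\bs\big)\log2.
\]
For $\theta=1$ this is immediate. For $\theta<1$, apply Theorem \ref{thm:main} along $n$ and $2n$, and use $\M_{2n}([0,\frac12])=\M_n([0,1])$. Here $\theta_{2n}\sim\theta_n$ and $a_{2n}\sim a_n$, and Lemma \ref{lem:tail}(i) gives the limit of $(b_{2n}-b_n)/a_n$. The shift in this identity is unchanged by translations, and it determines $\theta$.

\textbf{Part (iii).} For critical $\beta$, replace $\gamma$ in part (i) by $2+\sin\log\log\log x$. Then $\theta_n=\exp(-1/(2+\sin\log\log N))+o(1)$ does not converge, and part (ii) applies.

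For non-critical $\beta$, take $\mathcal N$ compound Poisson with $\nub(x)=\exp(-\int_0^xdu/h(u))$ for $x\ge0$. Let $h$ be continuous, equal to $1$ on $[0,1]$, and proportional to $x^{\rho_i}$ on $[x_i,x_{i+1}]$. Here $x_1=1$, and $\rho_i$ alternates between $1/3$ and $2/3$. Then $h'\to0$, so $\nu$ is in the Gumbel MDA.

We choose the $x_i$ recursively. Given $x_i$, let $\nu_i$ be the measure obtained by setting $x_{i+1}=\infty$. It satisfies Assumption \ref{as:tail}. Choose $n_i>n_{i-1}$ such that, under $\nu_i$, the law of the normalized $\M_{n_i}$ is within Prokhorov distance $1/i$ of its limit. Then choose $x_{i+1}>2x_i$ with $(n_i+1)\overline{\nu_i}(x_{i+1})<1/i$.

The sequences built from $\nu$ and $\nu_i$ can be coupled to agree on $[0,n_i]$ with probability at least $1-2/i$. So, under $\nu$, there are subsequential limits $\M_{\beta,\theta}$ with two different values of $\theta$. By the argument in part (ii), they are not affine images of each other.
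\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ep}]
\textbf{Part (i).} The proof of Theorem \ref{thm:main} gives convergence of the finite-dimensional distributions. For monotone paths this implies $M_1$ convergence; see \cite[Corollary 12.5.1]{Whi02}.

\textbf{Part (ii).} Here $\theta=0$ and $g_n$ is bounded. Put $\ell=-\log\nub(v(\ell_2)-a_n)$. Then $\ell\to\infty$, $e^\ell=o(\vartheta_n)$, $a(\ell)=o(a_n)$ and $v(\ell)=v(\ell_2)-(1+o(1))a_n$.

Let $J=\{1,\dots,m\}$. By Lemma \ref{lem:renewal}(ii), the event
\[
\big\{U_m>0,\ \ U_{m+1}<-2,\ \ T_J([0,\tfrac14])=\emptyset\ne T_J([0,\tfrac12])\big\}
\]
has probability at least some $c>0$. Choose $K$ so that the probability in Proposition \ref{prop:trunc}, with $x=-2$, is eventually below $c/2$. Then, with probability at least $c/3$, the event occurs and all normalized values outside $T_J([0,1])$ are at most $U_J-3/2$.

Let $T$ consist of the first $\lfloor e^\ell\rfloor$ points of $T_J([0,\frac12])$. By Lemma \ref{lem:adm}(iii), whp there are that many if there is one. Since $\EE\sum_{t,t'\in T}u(|t-t'|)\le2e^\ell g_n$, inequality \eqref{eq:energy} shows that $e^\ell/\capa(T)$ is tight on our event. As in Lemma \ref{lem:rem}(iii), this and a union bound give $\max_TX^{(\ell_1-K)}=v(\ell)+o_P(a_n)$.

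By \eqref{eq:decomp}, $\mathcal E_n(\max T/n)=U_J-1+o_P(1)$ on our event, while $\mathcal E_n(\frac12)=U_J+o_P(1)$. So the $J_1$-continuous functional
\[
f\mapsto\inf_{1/4\le t\le1/2}\big|f(\tfrac12)-f(t)-1\big|
\]
is close to zero at $\mathcal E_n$ with probability bounded below. At $\mathcal E$ it is almost surely positive. Indeed, on $[\frac14,\frac12]$ the path $\mathcal E$ takes finitely many values of the form $U_{J'}$, and no two of them differ by $1$.
\end{proof}

\end{document}
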